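\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amsfonts,amssymb,amsthm,bm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\Smin}{S_{\min}}
\newcommand{\Smax}{S_{\max}}

\begin{document}

\title{On the fixed-stress splitting for multiphase poromechanics:\\ optimal stabilization, convergence and existence\\ for any number of phases}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The fixed-stress splitting is mostly used to couple multiphase flow simulators to geomechanics, but its convergence theory is essentially a single-phase theory. We analyze it for any number of immiscible, incompressible phases in a linear elastic skeleton, with gravity, degenerate mobilities and capillary pressures that jump between rock types. We first show that, with mobilities taken from the previous time level, the iteration is a global contraction. Its rate, and the stabilization parameter that minimizes this rate, do not depend on the fluids, the mesh or the time step. We then prove that a bounded number of iterations per time step suffices for the fully discrete solutions to converge, along a subsequence, to a weak solution. There is no restriction on the coupling strength. In particular, global weak solutions exist. To our knowledge this was known only for two weakly coupled phases, and for three or more phases with general mobilities it was open even in a rigid medium. The main tool is a family of mean pressures which exists for every strictly convex capillary energy and replaces the global pressure of two-phase flow.
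\end{abstract}

\section{Introduction}\label{sec:intro}

Carbon storage, hydrocarbon production and the consolidation of unsaturated soils all involve several fluids moving through a deformable porous medium. The standard description is the multiphase version of Biot's model \cite{coussy}. For $N\ge2$ immiscible, incompressible phases it reads:

Find $(\bm u,p,\phi,\psi)$, with $p=(p_1,\dots,p_N)$, such that
\begin{align}
-\nabla\cdot\big(2\mu\varepsilon(\bm u)+\lambda\nabla\cdot\bm u\,\bm I\big)+\alpha\nabla\psi&=\bm f,\label{eq:mech}\\
\partial_t(\phi s_j)-\nabla\cdot\big(m_j(s)\,\kappa(\phi)(\nabla p_j-\rho_j\bm g)\big)&=0,\qquad j=1,\dots,N,\label{eq:flow}\\
\phi=\phi_{\rm ref}+\alpha\nabla\cdot\bm u+\frac{\psi}{M},\qquad \pi-\psi&\in\partial I(\phi).\label{eq:poro}
\end{align}
Here $\bm u$ is the displacement, $\varepsilon(\bm u)$ its symmetric gradient, $\mu,\lambda$ are the Lam\'e parameters, $\alpha$ is the Biot--Willis constant, $M$ the Biot modulus, $\phi$ the porosity, $\kappa$ the permeability and $\bm g$ the gravity vector. Phase $j$ has pressure $p_j$, density $\rho_j$, saturation $s_j$ and mobility $m_j$. The saturations lie in the simplex $\Sigma=\{s\in\R^N: s_j\ge0,\ \sum_js_j=1\}$. The capillary pressure laws are encoded in a convex capillary energy $U:\Sigma\to\R$ through
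\begin{equation}\label{eq:cap}
s=s(p):=\nabla P(p),\qquad \pi=P(p),\qquad P(p):=\max_{s\in\Sigma}\big(s\cdot p-U(s)\big).
\end{equation}
Thus $\pi=\sum_js_jp_j-U(s)$ is Coussy's equivalent pore pressure. Finally, $\partial I$ is the subdifferential of the indicator function of an interval $[\phi_-,\phi_+]\subset(0,1]$. Wherever $\phi_-<\phi<\phi_+$, the pressure $\psi$ acting on the skeleton equals $\pi$ and one has the classical model. The linear porosity law alone cannot keep $\phi$ positive; the remedy in \eqref{eq:poro} is due to Both and Canc\`es \cite{bothcances}.

In practice such systems are usually solved by combining a flow simulator with a mechanics code. The method of choice is the fixed-stress splitting, which was introduced for reservoir simulation \cite{settari,kim2011}. One solves the flow problem with the last displacement and an added term $L(\psi^i-\psi^{i-1})$, updates the displacement, and repeats. The stabilization parameter $L\ge0$ decides whether, and how fast, this converges.

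For linear single-phase flow the method is well understood. With $K_{dr}$ the drained bulk modulus and $L_{phys}=\alpha^2/K_{dr}$, contraction for $L\ge L_{phys}/2$ was proved in \cite{mikelic,both2017}. Storvik, Both, Kumar, Nordbotten and Radu \cite{storvik} used inf-sup stability to improve the bound for the rate, and minimized their bound over $L$. The exact optimum for impermeable media was found in \cite{richardson}. The effect of stopping the iteration early is analyzed in \cite{altmann,hu}, and a nonlinear permeability is treated in \cite{kraus}. Much less is known for several phases. A stability analysis was given in \cite{kim2013}. For Richards' equation, a linearized variant of the iteration converges under non-degeneracy and time step conditions \cite{both2019}. Two basic questions have remained. How should $L$ be chosen for multiphase flow? And does the split scheme approximate the equations at all?

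The second question is tied to a gap in the theory of the model. The mobility $m_j$ vanishes where phase $j$ is absent, and control of $p_j$ is lost there. For two phases in a rigid medium this is overcome by the global pressure, see \cite{chavent}, and \cite{cancespierre} for several rock types. For $N\ge3$ a global pressure exists only under the total differential condition \cite{chavent}, a compatibility relation between mobilities and capillary pressures which fails for simple data, see Section~\ref{sec:examples}. Canc\`es, Gallou\"et and Monsaingeon \cite{cgm} obtained existence for any $N$ in a rigid medium, for mobilities that are linear in the saturations. In deformable media, existence is known for a Richards-type model \cite{bpy} and for two phases under a weak coupling condition \cite{bothcances}. Monolithic two-phase schemes converge if the mobilities do not degenerate and the computed porosity stays positive \cite{bonaldi}.

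In this paper we answer both questions. The main contributions are:
\begin{itemize}
\item a global contraction estimate for the multiphase fixed-stress iteration, with an optimal parameter that does not depend on the fluids (Theorem~\ref{thm:contraction} and Section~\ref{sec:optimality}),
\item a substitute for the global pressure for any number of phases (Lemma~\ref{lem:mean}),
\item convergence of the fully discrete split scheme, with a bounded number of iterations per step, to a weak solution, for any $N$, general degenerate mobilities, several rock types and any coupling strength (Theorem~\ref{thm:main}), and hence global existence (Corollary~\ref{cor:existence}).
\end{itemize}

The contraction proof is a forward--backward argument in the spirit of \cite{lionsmercier}; the link between the fixed-stress splitting and convex duality was pointed out in \cite{gradientflow}. The convex description of capillarity follows \cite{cgm,bothcances}, and our way of obtaining compactness in time goes back to \cite{altluckhaus}, see also \cite{moussa}. We point out the limits of the result. The mobilities are lagged by one time step and carry a vanishing regularization. We prove neither uniqueness of weak solutions nor a rate for the discretization error.

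Section~\ref{sec:scheme} presents the discretization and the splitting. Section~\ref{sec:analysis} treats the iteration and the choice of $L$, and Section~\ref{sec:weak} the convergence to a weak solution. Examples follow in Section~\ref{sec:examples} and conclusions in Section~\ref{sec:conclusions}.

\section{The numerical scheme for solving the multiphase Biot model}\label{sec:scheme}

Let $\Omega\subset\R^d$, $d\ge2$, be a bounded, connected Lipschitz polyhedron, $T$ the final time and $\Omega_T=\Omega\times(0,T)$. We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the inner product and norm of $L^2(\Omega)$. On $\R^N$ we use the maximum norm $|\cdot|$, the unit vectors $e_j$, and $\bm 1=(1,\dots,1)$.

The domain is partitioned into finitely many connected Lipschitz polyhedra $D$, the \emph{rock types}. On each of them $U$, $m_j$ and $\phi_\pm$ are independent of $x$. We suppress the dependence on the rock type unless two of them are compared. The displacement vanishes on $\Gamma_u\subset\partial\Omega$, and $p=p^b$ on $\Gamma_p\subset\partial\Omega$. Both sets have positive surface measure. On the remaining parts, natural homogeneous conditions hold. We set $\bm V=\{\bm v\in H^1(\Omega)^d:\bm v=0\text{ on }\Gamma_u\}$ and
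\[
a(\bm u,\bm v)=\langle2\mu\,\varepsilon(\bm u),\varepsilon(\bm v)\rangle+\langle\lambda\nabla\cdot\bm u,\nabla\cdot\bm v\rangle .
\]
The initial data are measurable functions $s^{\rm in}$ and $\phi^{\rm in}$ with values in $\Sigma$ and $[\phi_-,\phi_+]$.

We use shape-regular simplicial meshes of size $h$ which resolve the rock types, $\Gamma_u$ and $\Gamma_p$. Let $\bm V_h\subset\bm V$ be a finite element space, $Y_h$ the continuous piecewise affine functions vanishing on $\Gamma_p$, $Q_h$ the piecewise constants, and $\Pi_h$ the $L^2$-projection onto $Q_h$. Integrals are evaluated exactly. The time step is $\tau$, with $T/\tau\in\mathbb N$ and $t_n=n\tau$. Given $\nu\in(0,1]$, the mobility tensors at time level $n$ are
\begin{equation}\label{eq:Lambda}
\Lambda_j^n=\big(m_j(s^{n-1})+\nu\big)\,\kappa(\phi^{n-1}).
\end{equation}

Given $s^{n-1}$ and $\phi^{n-1}$, the \textbf{fully coupled discrete problem} is to find $\bm u\in\bm V_h$, $p\in p^b+Y_h^N$ and $\phi,\psi\in Q_h$ such that
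\begin{align}
a(\bm u,\bm v)-\alpha\langle\psi,\nabla\cdot\bm v\rangle&=\langle\bm f,\bm v\rangle,\label{eq:d1}\\
\langle\phi\,s_j(p)-\phi^{n-1}s_j^{n-1},q\rangle+\tau\langle\Lambda_j^n(\nabla p_j-\rho_j\bm g),\nabla q\rangle&=0,\label{eq:d2}\\
\Pi_hP(p)-\psi&\in\partial I(\phi),\label{eq:d3}\\
\Pi_h(\phi_{\rm ref}+\alpha\nabla\cdot\bm u)+\frac{\psi}{M}&=\phi\label{eq:d4}
\end{align}
for all $\bm v\in\bm V_h$, $q\in Y_h$ and $j=1,\dots,N$.

The \textbf{fixed-stress splitting scheme} starts from $(\bm u^{n,0},\psi^{n,0})=(\bm u^{n-1},\psi^{n-1})$ and performs two steps for each $i\ge1$.
\begin{enumerate}
\item \emph{Flow.} Find $(p^{n,i},\phi^{n,i},\psi^{n,i})$ satisfying \eqref{eq:d2}, \eqref{eq:d3} and
\begin{equation}\label{eq:fs}
\phi^{n,i}=\Pi_h(\phi_{\rm ref}+\alpha\nabla\cdot\bm u^{n,i-1})+\frac{\psi^{n,i}}{M}+L(\psi^{n,i}-\psi^{n,i-1}).
\end{equation}
\item \emph{Mechanics.} Find $\bm u^{n,i}$ satisfying \eqref{eq:d1} with $\psi=\psi^{n,i}$.
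\end{enumerate}
The first step is a multiphase flow problem with a cellwise rock compressibility. One of the iterates is accepted as $(\bm u^n,p^n,\phi^n,\psi^n)$, by a rule given in Section~\ref{sec:optimality}, and we put $s^n=s(p^n)$. Initially $s^0=s^{\rm in}$, $\phi^0=\Pi_h\phi^{\rm in}$, $\psi^0=0$, and $\bm u^0$ solves \eqref{eq:d1} with $\psi=\psi^0$. Any other $\psi^0\in Q_h$ that is bounded in $L^2(\Omega)$ would do as well.

\section{Convergence analysis and optimization}\label{sec:analysis}

We work under three assumptions.\\[1ex]
\textbf{Assumption (A1).} The functions $\mu\ge\mu_0>0$ and $\lambda\ge0$ are bounded. The quantities $\alpha>0$, $M\in(0,\infty]$, $\rho_j$ and $\bm g$ are constant. The data $\bm f,\phi_{\rm ref}\in L^2$ and $p^b\in W^{1,\infty}(\Omega)^N$ do not depend on time. The matrix $\kappa(x,\phi)$ is symmetric, measurable in $x$, continuous in $\phi$, bounded and uniformly positive definite.\\[1ex]
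\textbf{Assumption (A2).} On each rock type $0<\phi_-\le\phi_+\le1$. The mobility $m_j\ge0$ is continuous on $\Sigma$, and $m_j(s)>0$ if and only if $s_j>0$. The energy $U$ is continuous and strictly convex on $\Sigma$. If $s_j>0$, then $t\mapsto U(s+t(e_j-s))$ is differentiable at $t=0$.\\[1ex]
As in \cite{storvik}, let $K_{dr}>0$ satisfy $a(\bm v,\bm v)\ge K_{dr}\|\nabla\cdot\bm v\|^2$ on $\bm V_h$, and let $\beta$ be such that every $\psi\in Q_h$ equals $\Pi_h\nabla\cdot\bm v$ for some $\bm v\in\bm V_h$ with $a(\bm v,\bm v)\le\beta\|\psi\|^2$. Both constants are taken independent of $h$, and we put $\beta=\infty$ if there is no such constant. Define
\[
\Smin=\frac1M+\frac{\alpha^2}{\beta},\qquad \Smax=\frac1M+\frac{\alpha^2}{K_{dr}} .
\]
\textbf{Assumption (A3).} $\Smin>0$, that is, $M<\infty$ or $\bm V_h\times Q_h$ is inf-sup stable. Every $\bm v\in\bm V$ is a limit of functions in $\bm V_h$ as $h\to0$.

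\begin{remark}
No relation between the mobilities and the capillary energy is assumed, nor any rate at which $m_j$ vanishes. The coupling strength $\alpha^2M/K_{dr}$ is arbitrary and may be infinite.
\end{remark}

Write the solution of \eqref{eq:d1} as $\bm u_h^f+\bm w_h[\psi]$, where $\bm u_h^f$ is the solution for $\psi=0$. Then \eqref{eq:d4} becomes $\phi=\phi_h^*+S_h\psi$, with
\[
\phi_h^*=\Pi_h(\phi_{\rm ref}+\alpha\nabla\cdot\bm u_h^f),\qquad S_h\psi=\alpha\Pi_h\nabla\cdot\bm w_h[\psi]+\frac{\psi}{M}.
\]
The following bounds are known, cf.\ \cite{richardson}.

\begin{lemma}\label{lem:S}
The operator $S_h$ is symmetric on $Q_h$ with spectrum in $[\Smin,\Smax]$. Moreover, $a(\bm w_h[\psi],\bm w_h[\psi])\le\frac{\alpha^2}{K_{dr}}\|\psi\|^2$.
\end{lemma}

\begin{proof}
We have $\langle S_h\psi,\psi'\rangle=a(\bm w_h[\psi],\bm w_h[\psi'])+\langle\psi,\psi'\rangle/M$. Let $\bm w=\bm w_h[\psi]$. The upper bounds follow from $a(\bm w,\bm w)=\alpha\langle\psi,\nabla\cdot\bm w\rangle\le\alpha\|\psi\|\,(a(\bm w,\bm w)/K_{dr})^{1/2}$. If $\beta<\infty$, take $\bm v$ as in its definition. Then $\alpha\|\psi\|^2=a(\bm w,\bm v)\le(\beta\,a(\bm w,\bm w))^{1/2}\|\psi\|$, which gives the lower bound.
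\end{proof}

Next we collect the properties of $P$. For $\delta\in[0,1]$ let $\omega(\delta)$ be the minimum of $U(s)+U(s')-2U(\frac{s+s'}2)$ over all rock types and all $s,s'\in\Sigma$ with $|s-s'|\ge\delta$. This function is nondecreasing, and positive for $\delta>0$. For $s\in\Sigma$ and $t\in(0,1]$ put
\[
\gamma_{j,t}(s)=U(s)+\frac{U(s+t(e_j-s))-U(s)}{t},\qquad \gamma_j(s)=\lim_{t\downarrow0}\gamma_{j,t}(s)\in[-\infty,\infty).
\]

\begin{lemma}\label{lem:P}
The function $P$ is convex, continuously differentiable and nondecreasing in each variable, and $P(p+t\bm 1)=P(p)+t$. Its gradient $s(p)$ is the maximizer in \eqref{eq:cap}. The map $p\mapsto s(p)$ is uniformly continuous and has dense range in $\Sigma$. For all $p\in\R^N$ and $s'\in\Sigma$,
\begin{equation}\label{eq:gap}
P(p)-\big(s'\cdot p-U(s')\big)\ge\omega(|s'-s(p)|).
\end{equation}
The function $\gamma_j$ is finite and continuous on $\{s_j>0\}$, and
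\begin{equation}\label{eq:pj}
p_j\le P(p)+\gamma_{j,t}(s(p)),\qquad p_j=P(p)+\gamma_j(s(p))\quad\text{if }s_j(p)>0 .
\end{equation}
\end{lemma}

\begin{proof}
The function $F(s)=s\cdot p-U(s)$ has a unique maximizer $s=s(p)$, so the convex function $P$ is differentiable with gradient $s(p)$. Every point in the relative interior of $\Sigma$ admits a subgradient of $U$ and is therefore of the form $s(p)$. Inequality \eqref{eq:gap} follows from $2F(s)\ge2F(\frac{s+s'}2)\ge F(s)+F(s')+\omega(|s-s'|)$. With $s'=s(p')$ it gives $\omega(|s(p)-s(p')|)\le2|p-p'|$, hence uniform continuity.

The inequality in \eqref{eq:pj} is $F(s+t(e_j-s))\le F(s)$. If $s_j>0$, small negative $t$ are allowed too, which gives the equality. On $\{s_j>0\}$, the function $\gamma_j$ is the infimum of the continuous functions $\gamma_{j,t}$ over $t>0$, and by (A2) it is also their supremum over small $t<0$. So it is continuous.
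\end{proof}

We can now state the result on the iteration.

\begin{theorem}\label{thm:contraction}
Assume (A1)--(A3), and let $\ell:=L+1/M>\Smax/2$. Then the flow step and the coupled problem \eqref{eq:d1}--\eqref{eq:d4} have unique solutions. Let $\bm e_{\bm u}^i,e_p^i,e_\phi^i,e_\psi^i$ be the differences between the $i$-th iterate and the coupled solution. With
\begin{equation}\label{eq:rate}
R=\mathrm{rate}(L)=\frac{\max\{|\ell-\Smin|,\,|\ell-\Smax|\}}{\ell}<1,
\end{equation}
we have for all $i\ge1$
\begin{gather}
\|e_\psi^i\|^2+\frac{1}{\ell^2}\|e_\phi^i\|^2+\frac{2\tau}{\ell}\sum_{j}\langle\Lambda_j^n\nabla e_{p,j}^i,\nabla e_{p,j}^i\rangle\le R^2\,\|e_\psi^{i-1}\|^2,\label{eq:contraction}\\
a(\bm e_{\bm u}^i,\bm e_{\bm u}^i)\le\frac{\alpha^2}{K_{dr}}\|e_\psi^i\|^2 .\label{eq:disp}
\end{gather}
\end{theorem}

\begin{proof}
Equation \eqref{eq:fs} has the form
\begin{equation}\label{eq:y}
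\phi=y+\ell\psi,\qquad y=\phi_h^*+(S_h-\ell)\psi^{n,i-1}.
\end{equation}
Consider the flow step for an arbitrary $y\in Q_h$. Let $\Theta$ be a primitive of the projection of $\R$ onto $[\phi_-,\phi_+]$; it is convex and increasing. Given $\phi=y+\ell\psi$, the inclusion \eqref{eq:d3} is equivalent to $\phi=\Theta'(y+\ell\,\Pi_hP(p))$. Hence \eqref{eq:d2} is the optimality condition of the functional
\[
p\mapsto\frac1\ell\int_\Omega\Theta\big(y+\ell\,\Pi_hP(p)\big)-\langle\phi^{n-1}s^{n-1},p\rangle+\frac\tau2\sum_j\langle\Lambda_j^n(\nabla p_j-\rho_j\bm g),\nabla p_j-\rho_j\bm g\rangle
\]
on $p^b+Y_h^N$. The first term is convex, and the last one is a strictly convex quadratic. So the flow step has exactly one solution.

Let $(p,\phi,\psi)$ and $(p',\phi',\psi')$ be the solutions for $y$ and $y'$. By convexity,
\[
s(p)\cdot(p-p')\ge P(p)-P(p')\ge s(p')\cdot(p-p').
\]
Since $\phi$ and $\phi'$ are positive and lie in $Q_h$, and $\partial I$ is monotone,
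\[
\langle\phi\,s(p)-\phi's(p'),p-p'\rangle\ge\langle\phi-\phi',\Pi_hP(p)-\Pi_hP(p')\rangle\ge\langle\phi-\phi',\psi-\psi'\rangle .
\]
Subtract the two versions of \eqref{eq:d2}, test with $p_j-p_j'$ and sum over $j$. This yields
\[
\langle\phi-\phi',\psi-\psi'\rangle\le-\tau\sum_j\langle\Lambda_j^n\nabla(p_j-p_j'),\nabla(p_j-p_j')\rangle .
\]
Expanding the square of $y-y'=(\phi-\phi')-\ell(\psi-\psi')$, we obtain
\begin{equation}\label{eq:firm}
\ell^2\|\psi-\psi'\|^2+\|\phi-\phi'\|^2+2\ell\tau\sum_j\langle\Lambda_j^n\nabla(p_j-p_j'),\nabla(p_j-p_j')\rangle\le\|y-y'\|^2 .
\end{equation}
By Lemma~\ref{lem:S}, the operator $S_h-\ell$ has norm at most $\ell R$. So \eqref{eq:y} and \eqref{eq:firm} show that $\psi^{n,i-1}\mapsto\psi^{n,i}$ is a contraction on $Q_h$. Its fixed points correspond exactly to the solutions of \eqref{eq:d1}--\eqref{eq:d4}, and \eqref{eq:firm} gives \eqref{eq:contraction}. Finally, \eqref{eq:disp} follows from Lemma~\ref{lem:S}, because $\bm e_{\bm u}^i=\bm w_h[e_\psi^i]$.
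\end{proof}

\begin{remark}
The proof uses only that $P$ is convex and continuously differentiable on $\R^N$. It therefore also applies to compressible and compositional models in which $P$ is the pore pressure as a function of the chemical potentials.
\end{remark}

\subsection{Optimality}\label{sec:optimality}

The rate \eqref{eq:rate} is smallest for $\ell=(\Smin+\Smax)/2$, that is, for
\begin{equation}\label{eq:Lopt}
L_{opt}=\frac{\alpha^2}{2}\Big(\frac1{K_{dr}}+\frac1\beta\Big)\in\Big[\frac{L_{phys}}2,L_{phys}\Big],\qquad
\mathrm{rate}(L_{opt})=\frac{\chi-1}{\chi+1},\qquad\chi:=\frac{\Smax}{\Smin}.
\end{equation}
This is the formula found in \cite{richardson} for linear single-phase flow in an impermeable medium. By Theorem~\ref{thm:contraction}, no multiphase flow can do worse.

The bound is sharp within our class of problems. If $\phi_-=\phi_+$, then $e_\phi^i=0$, and \eqref{eq:y} gives $e_\psi^i=(1-S_h/\ell)e_\psi^{i-1}$. So when $\Smin$ and $\Smax$ are the extreme eigenvalues of $S_h$, the contraction factor equals \eqref{eq:rate}. In that case $L_{opt}$ minimizes the worst-case rate over all data satisfying (A2). A particular permeable problem may of course converge faster with another value.

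It remains to decide when to stop. The residual of the porosity law,
\[
r^{n,i}=\phi^{n,i}-\Pi_h(\phi_{\rm ref}+\alpha\nabla\cdot\bm u^{n,i})-\frac{\psi^{n,i}}{M}=\phi^{n,i}-\phi_h^*-S_h\psi^{n,i},
\]
is computable. We accept any iterate with $i\ge1$ that satisfies
\begin{equation}\label{eq:stop}
\|r^{n,i}\|\le\frac{\Smin}{4}\,\|\psi^{n,i}-\psi^{n-1}\| .
\end{equation}
This relative tolerance is not tightened under refinement.

\begin{corollary}\label{cor:count}
Under the assumptions of Theorem~\ref{thm:contraction}, criterion \eqref{eq:stop} holds as soon as
$R^i\big(\Smin+4\ell(1+R)\big)\le\Smin$. For $L=L_{opt}$ this condition reads $R^i(1+4\chi)\le1$, and it holds for all $i\ge\frac\chi2\log(1+4\chi)$.
\end{corollary}

\begin{proof}
By \eqref{eq:y}, $r^{n,i}=(\ell-S_h)(\psi^{n,i}-\psi^{n,i-1})$. Theorem~\ref{thm:contraction} gives $\|r^{n,i}\|\le\ell(1+R)R^i\|e_\psi^0\|$ and $\|\psi^{n,i}-\psi^{n-1}\|\ge(1-R^i)\|e_\psi^0\|$. This proves the first claim. For $L_{opt}$ we have $\ell(1+R)=\Smax$ and $R\le e^{-2/\chi}$.
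\end{proof}

\section{Convergence to a weak solution}\label{sec:weak}

The energy estimate controls $\nabla p_j$ only where phase $j$ is present. We therefore look for functions of $p$ that ignore the pressures of absent phases.

\subsection{Mean pressures}

Fix a rock type. We call $G\in C^\infty(\R^N)$ a \emph{mean pressure}, and write $G\in\cG$, if all derivatives of $G$ of order at least one are bounded, $G(p+t\bm 1)=G(p)+t$, and there is $\delta>0$ such that for all $j$
\begin{equation}\label{eq:ignore}
\partial_jG(p)=0\qquad\text{whenever }s_j(p)<\delta .
\end{equation}
The set $\{s_j(p)<\delta\}$ is open, so $\partial_j\partial_kG$ vanishes there too. Hence $G+\partial_kG\in\cG$ whenever $G\in\cG$.

The next lemma is the key to the paper. To construct mean pressures, we charge a small cost for the number of phases used in the maximum \eqref{eq:cap}. Each additional phase is made much cheaper than the previous one. Then a phase is worth its cost only if it is really present.

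\begin{lemma}\label{lem:mean}
Assume (A2).
\begin{enumerate}
\item[(a)] For every $\epsilon>0$ there is $G\in\cG$ with $|G-P|\le\epsilon$ and $|\nabla G-\nabla P|\le\epsilon$ on $\R^N$.
\item[(b)] For every $G\in\cG$ there are unique continuous functions $\widehat G,\widehat G_1,\dots,\widehat G_N$ on $\Sigma$ with
\[
G(p)=P(p)+\widehat G(s(p)),\qquad \partial_jG(p)=\widehat G_j(s(p)).
\]
\item[(c)] For every $j$ and $\eta>0$ there is $G\in\cG$ with $G(p)=p_j$ whenever $s_j(p)>\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For a nonempty set $A\subset\{1,\dots,N\}$, let $P_A(p)$ be the maximum of $s\cdot p-U(s)$ over the face $\{s\in\Sigma:s_j=0\text{ for }j\notin A\}$. Let $s^A(p)=\nabla P_A(p)$ be the maximizer. Put
\[
\sigma(\delta)=2\delta\,(\max U-\min U)+\max_{|s-s'|\le\delta}|U(s)-U(s')|,
\]
so that $\sigma(\delta)\to0$ as $\delta\to0$. We claim that for $j\in A$ and $\#A\ge2$,
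\begin{equation}\label{eq:remove}
s_j^A(p)\le\delta\le\tfrac12\quad\Longrightarrow\quad P_A(p)-P_{A\setminus\{j\}}(p)\le\sigma(\delta).
\end{equation}
Indeed, let $s=s^A(p)$ and write $s=s_je_j+(1-s_j)s'$ with $s'$ in the face of $A\setminus\{j\}$. Then $|s-s'|\le s_j$. Maximality of $s$ gives $p_j-s\cdot p\le U(e_j)-U(s)$, and so
\[
(s-s')\cdot p=\frac{s_j}{1-s_j}\,(p_j-s\cdot p)\le2\delta\,(\max U-\min U).
\]
Using $s'$ as a competitor for $P_{A\setminus\{j\}}$ proves \eqref{eq:remove}.

Now let $c_1=0$ and $\delta_1=\min\{\epsilon/2,1/4\}$. For $k=2,\dots,N$ choose first $c_k$ and then $\delta_k\in(0,\delta_{k-1}]$ such that
\[
0<c_k-c_{k-1}<\frac1N\min\Big\{\frac\epsilon2,\ \omega(\delta_{k-1})\Big\},\qquad \sigma(2\delta_k)<c_k-c_{k-1}.
\]
Then $c_N\le\epsilon/2$, and $c_N-c_k<\omega(\delta_k)$ for every $k$. Define
\[
G_0(p)=\max_A\big(P_A(p)-c_{\#A}\big).
\]
This function is $1$-Lipschitz and satisfies $P-\epsilon/2\le G_0\le P$ and $G_0(p+t\bm 1)=G_0(p)+t$.

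Let $A$ attain the maximum at $p$, and let $k=\#A$. Comparison with the full index set gives $P(p)-P_A(p)\le c_N-c_k<\omega(\delta_k)$. By \eqref{eq:gap},
\[
|s^A(p)-s(p)|<\delta_k .
\]
Let $j\in A$. If $k\ge2$, comparison with $A\setminus\{j\}$ gives $P_A(p)-P_{A\setminus\{j\}}(p)\ge c_k-c_{k-1}>\sigma(2\delta_k)$, so $s_j^A(p)>2\delta_k$ by \eqref{eq:remove}. If $k=1$, then $s_j^A(p)=1>2\delta_1$. In both cases $s_j(p)>\delta_k\ge\delta_N$.

At every point where $G_0$ is differentiable, $\nabla G_0(p)=s^A(p)$. Thus, almost everywhere, $|\nabla G_0-\nabla P|\le\epsilon/2$, and $\partial_jG_0=0$ on $\{s_j(p)\le\delta_N\}$. Since $s(\cdot)$ is uniformly continuous, a mollification of $G_0$ with small radius satisfies (a), and \eqref{eq:ignore} holds with $\delta=\delta_N/2$.

(b) The range of $s(\cdot)$ is dense. So it suffices to show that $G(p^k)-P(p^k)$ and $\nabla G(p^k)$ converge whenever $s^k=s(p^k)$ converges to some $s\in\Sigma$. Adding multiples of $\bm 1$, we may assume $P(p^k)=0$. Let $B=\{j:s_j>0\}$. By \eqref{eq:pj}, $p_j^k\to\gamma_j(s)$ for $j\in B$, and $p_j^k\le U(e_j)$ for all $j$. Since $s^k\cdot p^k=U(s^k)$,
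\[
s\cdot p^k-U(s)=\sum_{j\in B}(s_j-s_j^k)p_j^k-\sum_{j\notin B}s_j^kp_j^k+U(s^k)-U(s)\ge-o(1).
\]
Let $O_k$ be the set of $q\in\R^N$ with $q_j=p_j^k$ for $j\in B$ and $q_j\le p_j^k$ for $j\notin B$. For $q\in O_k$ we have $P(q)\le0$ and $s\cdot q=s\cdot p^k$. By \eqref{eq:gap}, $\sup_{q\in O_k}|s(q)-s|\to0$. Hence, for large $k$, $s_j(q)<\delta$ for all $q\in O_k$ and $j\notin B$. By \eqref{eq:ignore}, $G$ and $\nabla G$ are then constant on $O_k$. The distance between $O_k$ and $O_l$ is $\max_{j\in B}|p_j^k-p_j^l|$, and $G$ and $\nabla G$ are Lipschitz. So $G(p^k)$ and $\nabla G(p^k)$ are Cauchy sequences.

(c) Take $G_1$ from (a) with $\epsilon=\eta/8$. Let $\vartheta$ be smooth, zero on $(-\infty,\eta/2]$ and one on $[3\eta/4,\infty)$, and put
\[
G=G_1+\vartheta(\partial_jG_1)\,(p_j-G_1).
\]
The factor $\vartheta(\partial_jG_1)$ equals one where $s_j>\eta$ and is supported in $\{s_j\ge3\eta/8\}$. On that set $p_j-G_1=\gamma_j(s)+P-G_1$ is bounded. So the derivatives of $G$ are bounded, and the other two properties of a mean pressure are inherited from $G_1$.
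\end{proof}

\subsection{Weak solutions and the main result}

The pressure of an absent phase is not determined by the model. The unknowns of the weak formulation are therefore $\pi$ and $s$. By \eqref{eq:pj}, a phase that is present has the pressure $p_j=\pi+\gamma_j(s)$. For an absent phase, $\pi+\gamma_j(s)$ is its entry pressure.

\begin{definition}\label{def:weak}
A weak solution consists of $\bm u\in L^2(0,T;\bm V)$, $\psi,\pi\in L^2(\Omega_T)$, measurable $s$ and $\phi$ with values in $\Sigma$ and $[\phi_-,\phi_+]$, and vector fields $\bm z_j$ with $m_j(s)^{1/2}\bm z_j\in L^2(\Omega_T)^d$, with the following properties.
\begin{enumerate}
\item[(W1)] For almost every $t$, \eqref{eq:poro} holds and $a(\bm u,\bm v)-\alpha\langle\psi,\nabla\cdot\bm v\rangle=\langle\bm f,\bm v\rangle$ for all $\bm v\in\bm V$.
\item[(W2)] For all $j$ and all $\xi\in C^\infty(\overline{\Omega_T})$ vanishing on $\Gamma_p$ and at $t=T$,
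\[
\int_{\Omega_T}\Big(m_j(s)\kappa(\phi)(\bm z_j-\rho_j\bm g)\cdot\nabla\xi-\phi s_j\,\partial_t\xi\Big)=\langle\phi^{\rm in}s_j^{\rm in},\xi(0)\rangle .
\]
\item[(W3)] For every rock type $D$ and every $G\in\cG$, $\pi+\widehat G(s)\in L^2(0,T;H^1(D))$ and
\[
\nabla\big(\pi+\widehat G(s)\big)=\sum_j\widehat G_j(s)\,\bm z_j .
\]
\item[(W4)] On $\Gamma_p$, $\pi=P(p^b)$ and $s=s(p^b)$. On the interface between any two rock types $D$ and $D'$, with primes marking the side of $D'$,
\begin{equation}\label{eq:interface}
\pi+\gamma_j(s)\le\pi'+\gamma_j'(s')\qquad\text{wherever }s_j>0 .
\end{equation}
\end{enumerate}
\end{definition}

\begin{remark}\label{rem:def}
Condition (W3) is the chain rule for $G(p)$, and it says that $\bm z_j=\nabla p_j$ where phase $j$ is present. Indeed, for $G$ from Lemma~\ref{lem:mean}(c), the Sobolev function $\pi+\widehat G(s)$ equals $p_j$ on $\{s_j>\eta\}$ and has gradient $\bm z_j$ there.

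The traces in (W4) are well defined. Applying (W3) to $G$ and $G+\partial_jG$ shows that $\widehat G_j(s)\in L^2(0,T;H^1(D))$. By Lemma~\ref{lem:mean}(a), $\pi$ and $s_j$ are uniform limits of the functions $\pi+\widehat G(s)$ and $\widehat G_j(s)$. Their traces are the uniform limits of the corresponding traces.

Condition \eqref{eq:interface} holds also with the two sides exchanged. So the pressure of a phase present on both sides is continuous, and otherwise it does not exceed the entry pressure. For $N=2$ this is the usual extended capillary pressure condition, cf.\ \cite{cancespierre}.
\end{remark}

We write $\bm u_h,p_h,\phi_h,\psi_h,s_h,\Lambda_{h,j}$ for the functions that take the values of time level $n$ on $(t_{n-1},t_n]$. We put $\pi_h=P(p_h)$. The functions $\underline s_h$ and $\underline\phi_h$ take the values of level $n-1$ on this interval.

\begin{theorem}\label{thm:main}
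Assume (A1)--(A3) and $L+1/M>\Smax/2$. Let $(h,\tau,\nu)$ run through a sequence with
\[
h\to0,\qquad\nu\to0,\qquad\tau/\nu\to0,
\]
and accept in each time step any iterate that satisfies \eqref{eq:stop}. Then there is a weak solution such that, along a subsequence,
\begin{gather*}
(s_h,\phi_h,\psi_h)\to(s,\phi,\psi)\ \text{ in }L^2(\Omega_T),\qquad \bm u_h\to\bm u\ \text{ in }L^2(0,T;\bm V),\\
\pi_h\rightharpoonup\pi\ \text{ in }L^1(\Omega_T),\qquad
\Lambda_{h,j}(\nabla p_{h,j}-\rho_j\bm g)\rightharpoonup m_j(s)\kappa(\phi)(\bm z_j-\rho_j\bm g)\ \text{ in }L^2(\Omega_T).
\end{gather*}
In particular, this holds for $L=L_{opt}$ and $\lceil\frac\chi2\log(1+4\chi)\rceil$ iterations per step.
\end{theorem}

One may take $\nu=\tau^{1/2}$. No relation between $h$ and $\tau$ is needed.

\begin{corollary}\label{cor:existence}
Assume (A1) and (A2). Suppose that $M<\infty$ or that $\partial\Omega\setminus\Gamma_u$ has positive measure. Then \eqref{eq:mech}--\eqref{eq:cap} has a weak solution on $(0,T)$ for every $T>0$.
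\end{corollary}

\begin{proof}
Let $\bm V_h$ consist of continuous piecewise affine fields enriched by normal face bubbles \cite{br}. This space has a uniformly bounded Fortin operator for $Q_h$. If $\partial\Omega\setminus\Gamma_u$ has positive measure, the divergence maps $\bm V$ onto $L^2(\Omega)$, and so $\beta<\infty$. Thus (A3) holds in both cases, and Theorem~\ref{thm:main} applies.
\end{proof}

\subsection{A priori estimates}

From now on the assumptions of Theorem~\ref{thm:main} are in force, and $C$ denotes constants independent of $h$, $\tau$ and $\nu$. We write $\Delta v^n=v^n-v^{n-1}$, $\theta^n=\phi^ns^n$ and $r^n=\phi^n-\phi_h^*-S_h\psi^n$. Then $\|r^0\|\le C$, and $\|r^n\|\le\frac{\Smin}4\|\Delta\psi^n\|$ for $n\ge1$.

\begin{lemma}\label{lem:energy}
We have
\begin{multline}\label{eq:energy}
\max_n\|\psi^n\|^2+\sum_n\Big(\|\Delta\psi^n\|^2+\|\Delta\phi^n\|^2+\|r^n\|^2+\int_\Omega\omega(|\Delta s^n|)\Big)\\
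+\sum_j\int_{\Omega_T}\big(m_j(\underline s_h)+\nu\big)|\nabla p_{h,j}|^2\le C .
\end{multline}
\end{lemma}

\begin{proof}
We have $s^n\cdot p^n=P(p^n)+U(s^n)$. Together with \eqref{eq:gap} for $s'=s^{n-1}$, this gives the pointwise inequality
\[
\Delta\theta^n\cdot p^n\ge\Delta\phi^n\,P(p^n)+\phi^nU(s^n)-\phi^{n-1}U(s^{n-1})+\phi_-\,\omega(|\Delta s^n|).
\]
By \eqref{eq:d3}, $\langle\Delta\phi^n,P(p^n)\rangle\ge\langle\Delta\phi^n,\psi^n\rangle$. Test \eqref{eq:d2} with $p_j^n-p_j^b$ and sum over $j$ and $n\le k$. The terms with $\phi U(s)$ and $\theta\cdot p^b$ telescope and are bounded. Young's inequality absorbs the terms with $\nabla p^b$ and $\bm g$. For some $c>0$ we obtain
\begin{equation}\label{eq:energy1}
\sum_{n\le k}\Big(\langle\Delta\phi^n,\psi^n\rangle+c\int_\Omega\omega(|\Delta s^n|)+c\,\tau\sum_j\int_\Omega\big(m_j(s^{n-1})+\nu\big)|\nabla p_j^n|^2\Big)\le C .
\end{equation}
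Insert $\Delta\phi^n=S_h\Delta\psi^n+\Delta r^n$ and sum by parts. Since $\psi^0=0$,
\[
\sum_{n\le k}\langle\Delta\phi^n,\psi^n\rangle=\frac12\langle S_h\psi^k,\psi^k\rangle+\frac12\sum_{n\le k}\langle S_h\Delta\psi^n,\Delta\psi^n\rangle+\langle r^k,\psi^k\rangle-\sum_{n\le k}\langle r^{n-1},\Delta\psi^n\rangle .
\]
The stopping criterion and Young's inequality give
\begin{align*}
|\langle r^k,\psi^k\rangle|&\le\tfrac{\Smin}8\big(\|\Delta\psi^k\|^2+\|\psi^k\|^2\big),\\
|\langle r^{n-1},\Delta\psi^n\rangle|&\le\tfrac{\Smin}8\big(\|\Delta\psi^{n-1}\|^2+\|\Delta\psi^n\|^2\big)\qquad(n\ge2),\\
|\langle r^0,\Delta\psi^1\rangle|&\le\tfrac{\Smin}8\|\Delta\psi^1\|^2+C .
\end{align*}
Each increment appears twice on the right. Therefore
\[
\sum_{n\le k}\langle\Delta\phi^n,\psi^n\rangle\ge\frac{3\Smin}8\|\psi^k\|^2+\frac{\Smin}4\sum_{n\le k}\|\Delta\psi^n\|^2-C .
\]
We insert this into \eqref{eq:energy1}. The bounds for $r^n$ and $\Delta\phi^n$ follow from the one for $\Delta\psi^n$.
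\end{proof}

In particular, for each $\delta\in(0,1]$,
\begin{equation}\label{eq:bad}
\mathrm{meas}\,\{(x,t)\in\Omega_T:|s_h-\underline s_h|\ge\delta\}\le C\tau/\omega(\delta).
\end{equation}
Below, $G$ stands for a choice of one mean pressure in each rock type, and gradients of $G(p_h)$ are taken in each rock type separately.

\begin{lemma}\label{lem:grad}
Let $G\in\cG$ satisfy \eqref{eq:ignore} with $\delta\le1$. Then $\nabla G(p_h)=\bm A_h+\bm B_h$, where
\[
\bm A_h=\sum_j\widehat G_j(s_h)\,1_{\{\underline s_{h,j}\ge\delta/2\}}\nabla p_{h,j}
\]
is bounded in $L^2(\Omega_T)$ and $\bm B_h\to0$ in $L^1(\Omega_T)$. The sequences $G(p_h)$, $\nabla G(p_h)$ and $\pi_h$ are bounded and equi-integrable in $L^1(\Omega_T)$.
\end{lemma}

\begin{proof}
The mobility $m_j$ has a positive minimum on $\{s_j\ge\delta/2\}$, so \eqref{eq:energy} bounds $\bm A_h$. The $j$-th term of $\bm B_h$ is nonzero only where $s_{h,j}\ge\delta$ and $\underline s_{h,j}<\delta/2$. By \eqref{eq:bad} this set has measure at most $C\tau$. Moreover $\|\nabla p_h\|_{L^2(\Omega_T)}^2\le C/\nu$. Hence $\|\bm B_h\|_{L^1(\Omega_T)}\le C(\tau/\nu)^{1/2}\to0$. In particular, $\nabla G(p_h)$ is equi-integrable.

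For functions $w$ that are $W^{1,1}$ in each rock type, the Sobolev--Poincar\'e inequality in $BV(\Omega)$ reads
\begin{equation}\label{eq:SP}
\|w\|_{L^{d/(d-1)}(\Omega)}\le C\big(\|\nabla w\|_{L^1(\Omega)}+\|[w]\|_{L^1(\text{interfaces})}+\|w\|_{L^1(\Gamma_p)}\big).
\end{equation}
The function $G-P$ is bounded, and the functions $P$ of two rock types differ by a bounded amount. Since $p_h$ is continuous in $x$, the jumps of $G(p_h)$ are uniformly bounded. So is its trace $G(p^b)$ on $\Gamma_p$. For a set $E\subset\Omega_T$ with time slices $E_t$, H\"older's inequality now gives
\[
\int_E|G(p_h)|\le C\int_0^T(\mathrm{meas}\,E_t)^{1/d}\big(1+\|\nabla G(p_h)(t)\|_{L^1(\Omega)}\big)\,dt .
\]
The last factor is equi-integrable in $t$. The first is bounded and tends to zero in measure as $\mathrm{meas}\,E\to0$. Thus $G(p_h)$ is equi-integrable, and so is $\pi_h$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

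By Lemmas~\ref{lem:energy} and~\ref{lem:grad} we can pass to a subsequence along which $s_h,\phi_h$ and $\theta_h=\phi_hs_h$ converge weakly-$*$ in $L^\infty(\Omega_T)$ to $s,\phi$ and $\theta$, $\psi_h\rightharpoonup\psi$ in $L^2(\Omega_T)$, $\pi_h\rightharpoonup\pi$ in $L^1(\Omega_T)$, and
\[
\bm Z_{h,j}:=\big(m_j(\underline s_h)+\nu\big)^{1/2}\nabla p_{h,j}\rightharpoonup\bm Z_j\quad\text{in }L^2(\Omega_T).
\]
We repeatedly use the following fact: the product of a sequence that converges weakly in $L^1$ and a uniformly bounded sequence that converges in measure converges weakly to the product of the limits.

\medskip\noindent\emph{Step 1: two products.} Let $\xi\in C_c^\infty(\Omega)$. Test \eqref{eq:d2} with its Lagrange interpolant $I_h\xi$ and sum over time levels. The fluxes are bounded in $L^2(\Omega_T)$ and $\theta_h$ is bounded, so
\[
|\langle\theta_{h,j}(t)-\theta_{h,j}(t'),\xi\rangle|\le C_\xi\big((|t-t'|+\tau)^{1/2}+h\big).
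\]
We apply the Arzel\`a--Ascoli argument to a countable dense set of $\xi$. Along a further subsequence, $\langle\theta_{h,j}-\theta_j,\xi\rangle\to0$ in $L^\infty(0,T)$ for these $\xi$, and then by density for every $\xi\in L^1(\Omega)$.

Let $w_h$ be bounded in $L^1(0,T;W^{1,1}(D))$ for every rock type $D$. Let $\Pi_H$ be the cellwise mean on a fixed mesh of the family. Then $\|w_h-\Pi_Hw_h\|_{L^1(\Omega_T)}\le CH$, and so
\[
\Big|\int_{\Omega_T}(\theta_{h,j}-\theta_j)w_h\Big|\le CH+\|\Pi_H(\theta_{h,j}-\theta_j)\|_{L^\infty(\Omega_T)}\|w_h\|_{L^1(\Omega_T)} .
\]
Letting $h\to0$ and then $H\to0$, we see that the left side tends to zero.

By Lemma~\ref{lem:grad}, applied to $G$ and $G+\partial_jG$, we may take $w_h=G(p_h)$ and $w_h=\partial_jG(p_h)$. By Lemma~\ref{lem:mean}(a), $G$ can be chosen such that these functions differ from $\pi_h$ and $s_{h,j}$ by at most $\epsilon$, for any $\epsilon>0$. Since $\sum_j\theta_{h,j}=\phi_h$, we conclude that
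\begin{equation}\label{eq:products}
\int_{\Omega_T}(\phi_h-\phi)\,\pi_h\to0,\qquad\int_{\Omega_T}(\theta_{h,j}-\theta_j)\,s_{h,j}\to0 .
\end{equation}

\medskip\noindent\emph{Step 2: strong convergence of the mechanical unknowns.} Let $S$ and $\phi^*$ be defined like $S_h$ and $\phi_h^*$, with $\bm V$ in place of $\bm V_h$ and without projection. By (A3) and C\'ea's lemma, $\phi_h^*\to\phi^*$ in $L^2(\Omega)$, and the symmetric operators $S_h\Pi_h$ converge strongly to $S$. We have $\phi_h=\phi_h^*+S_h\psi_h+r_h$, and $r_h\to0$ in $L^2(\Omega_T)$ by \eqref{eq:energy}. Hence $\phi=\phi^*+S\psi$, and
\begin{equation}\label{eq:phidiff}
\phi_h-\Pi_h\phi-S_h(\psi_h-\Pi_h\psi)\to0\quad\text{in }L^2(\Omega_T).
\end{equation}
The functions $\Pi_h\phi$ take values in $[\phi_-,\phi_+]$ and converge to $\phi$ in measure. So \eqref{eq:d3} and \eqref{eq:products} give
\[
\int_{\Omega_T}(\phi_h-\Pi_h\phi)\,\psi_h\le\int_{\Omega_T}(\phi_h-\Pi_h\phi)\,\pi_h\to0 .
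\]
Also $\int_{\Omega_T}(\phi_h-\Pi_h\phi)\Pi_h\psi\to0$, since the first factor tends to zero weakly and the second converges strongly. With \eqref{eq:phidiff} and Lemma~\ref{lem:S},
\[
\limsup\ \Smin\|\psi_h-\Pi_h\psi\|_{L^2(\Omega_T)}^2\le\limsup\int_{\Omega_T}(\phi_h-\Pi_h\phi)(\psi_h-\Pi_h\psi)\le0 .
\]
Thus $\psi_h\to\psi$ and $\phi_h\to\phi$ in $L^2(\Omega_T)$. By C\'ea's lemma, $\bm u_h$ converges in $L^2(0,T;\bm V)$ to the solution $\bm u$ of the mechanics equation with pressure $\psi$.

For measurable $\xi$ with values in $[\phi_-,\phi_+]$, \eqref{eq:d3} gives $\int_{\Omega_T}(\pi_h-\psi_h)(\Pi_h\xi-\phi_h)\le0$. In the limit we obtain $\pi-\psi\in\partial I(\phi)$. This proves (W1).

\medskip\noindent\emph{Step 3: strong convergence of the saturations.} By Step~2, $\theta=\phi s$ and $\theta_h-\theta-\phi(s_h-s)\to0$ in $L^2(\Omega_T)$. The second limit in \eqref{eq:products} and the weak convergence of $s_h$ therefore give
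\[
\int_{\Omega_T}\phi\,(s_{h,j}-s_j)^2\to0 .
\]
Since $\phi\ge\phi_->0$, $s_h\to s$ in $L^2(\Omega_T)$. By \eqref{eq:bad} and \eqref{eq:energy}, $\underline s_h$ and $\underline\phi_h$ have the same limits as $s_h$ and $\phi_h$. Along a subsequence, all four converge almost everywhere.

\medskip\noindent\emph{Step 4: mass balance.} Put $\bm z_j=m_j(s)^{-1/2}\bm Z_j$ where $s_j>0$, and $\bm z_j=0$ elsewhere. By Step~3,
\[
\Lambda_{h,j}\nabla p_{h,j}=\big(m_j(\underline s_h)+\nu\big)^{1/2}\kappa(\underline\phi_h)\bm Z_{h,j}\rightharpoonup m_j(s)^{1/2}\kappa(\phi)\bm Z_j=m_j(s)\kappa(\phi)\bm z_j
\]
in $L^2(\Omega_T)$, and the gravity terms converge strongly. Let $\xi$ be as in (W2). Test \eqref{eq:d2} with $I_h\xi(t_{n-1})$, sum over $n$, and use
\[
\sum_n\langle\Delta\theta_j^n,I_h\xi(t_{n-1})\rangle=-\int_{\Omega_T}\theta_{h,j}\,I_h\partial_t\xi-\langle\theta_j^0,I_h\xi(0)\rangle .
\]
The interpolants and their gradients converge uniformly, so the limit is (W2).

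\medskip\noindent\emph{Step 5: pressure gradients.} Let $G\in\cG$. Then $G(p_h)=\pi_h+\widehat G(s_h)\rightharpoonup w:=\pi+\widehat G(s)$ in $L^1(\Omega_T)$. In Lemma~\ref{lem:grad} we have $\bm A_h=\sum_jb_{h,j}\bm Z_{h,j}$ with
\[
b_{h,j}=\widehat G_j(s_h)\,1_{\{\underline s_{h,j}\ge\delta/2\}}\big(m_j(\underline s_h)+\nu\big)^{-1/2}.
\]
These coefficients are uniformly bounded. They converge almost everywhere to $\widehat G_j(s)m_j(s)^{-1/2}$ on $\{s_j>\delta/2\}$. On $\{s_j<\delta\}$, where $\widehat G_j$ vanishes, they converge to zero. Hence
\[
\nabla G(p_h)\rightharpoonup\sum_j\widehat G_j(s)\bm z_j\quad\text{in }L^1(\Omega_T),
\]
and the limit belongs to $L^2(\Omega_T)$. So $G(p_h)\rightharpoonup w$ in $L^1(0,T;W^{1,1}(D))$ for every $D$, and the traces converge weakly in $L^1$. In particular, $w$ has bounded jumps and a bounded trace on $\Gamma_p$. By \eqref{eq:SP} and Poincar\'e's inequality, $w\in L^2(0,T;H^1(D))$. This proves (W3) and $\pi\in L^2(\Omega_T)$.

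\medskip\noindent\emph{Step 6: boundary and interface conditions.} Fix a rock type $D$. By Step~5, Lemma~\ref{lem:mean}(a) and the definition of the traces in Remark~\ref{rem:def}, $\pi_h\rightharpoonup\pi$ in $L^1(\partial D\times(0,T))$.

Next let $v_h=\widehat G_j(s_h)-\widehat G_j(s)$. Then $v_h\to0$ in $L^1(D\times(0,T))$, and $\nabla v_h$ is equi-integrable by Lemma~\ref{lem:grad}. Let $D_\eta$ be the set of points of $D$ within distance $\eta$ of $\partial D$. The trace theorem, applied to $v_h(1-\mathrm{dist}(\cdot,\partial D)/\eta)_+$, gives for $\eta\le1$
\[
\|v_h\|_{L^1(\partial D\times(0,T))}\le C\big(\eta^{-1}\|v_h\|_{L^1(D\times(0,T))}+\|\nabla v_h\|_{L^1(D_\eta\times(0,T))}\big).
\]
Letting $h\to0$ and then $\eta\to0$ shows that the left side tends to zero. By Lemma~\ref{lem:mean}(a), $s_h\to s$ in $L^1(\partial D\times(0,T))$.

On $\Gamma_p$ we have $\pi_h=P(p^b)$ and $s_h=s(p^b)$, and these identities pass to the limit. On an interface $p_h$ is continuous. Let $\zeta\ge0$ be a continuous function on $[0,1]$ that vanishes near $0$. For every $t\in(0,1]$, \eqref{eq:pj} gives
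\[
\zeta(s_{h,j})\big(\pi_h+\gamma_j(s_h)-\pi_h'-\gamma_{j,t}'(s_h')\big)\le0 .
\]
The functions $\zeta(s_j)\gamma_j(s)$ and $\gamma'_{j,t}$ are continuous on $\Sigma$, so this inequality passes to the weak limit. Since $\zeta$ and $t$ are arbitrary, \eqref{eq:interface} follows. This proves (W4). The last statement of the theorem follows from Corollary~\ref{cor:count}. \qed

\section{Examples}\label{sec:examples}

The following examples are analytical; we report no computations.

\subsection{Standard constitutive laws}
Let $U(s)=\sum_jU_j(s_j)$, with $U_j\in C([0,1])\cap C^1((0,1))$ convex, and strictly convex for all but at most one $j$. Then $U$ satisfies (A2). This covers integrable Brooks--Corey and van Genuchten capillary pressures. It also covers the usual water--oil--gas law, in which one capillary pressure depends on the water saturation and the other on the gas saturation. Corey mobilities, proportional to $s_j^{n_j}$ with arbitrary $n_j>0$, are admissible, and the parameters may differ between rock types. Mobilities that vanish at a positive residual saturation are not covered.

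\subsection{Three phases without a global pressure}
Let $N=3$, $U(s)=\frac12\sum_js_j^2$ and $m_j(s)=s_j^2$. A global pressure is a function $G$ with $\partial_jG=m_j/\sum_km_k$. In the interior of $\Sigma$ we have $p=s+t\bm 1$ with $t\in\R$. With $q_k=\sum_js_j^k$, the requirement becomes
\[
dG=dt+\frac{dq_3}{3q_2}.
\]
This form is closed only if $dq_2\wedge dq_3=0$ on $\Sigma$. But $dq_2\wedge dq_3$ is a nonzero multiple of $(s_1-s_2)(s_2-s_3)(s_3-s_1)\,ds_1\wedge ds_2$. So there is no global pressure. The mobilities are not linear either, so \cite{cgm} does not apply. Theorem~\ref{thm:main} does apply, also to the rigid medium, which is the case $\phi_-=\phi_+$.

\subsection{Iteration counts}
Let $M=\infty$ and $\beta=3K_{dr}$. Then $\chi=3$, $L_{opt}=\frac23L_{phys}$ and the rate is $1/2$. Since $13\cdot2^{-4}<1$, four iterations per step satisfy \eqref{eq:stop}, whatever the fluids, the mesh and the time step. If $\chi\le3/2$, a single iteration with $L_{opt}$ is enough, because $\|r^{n,1}\|\le\frac12(\Smax-\Smin)\|\psi^{n,1}-\psi^{n-1}\|$.

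\section{Conclusions}\label{sec:conclusions}

We have analyzed the fixed-stress splitting for degenerate flow of any number of immiscible, incompressible phases in a linear elastic medium. With lagged mobilities the iteration contracts globally. The worst-case optimal parameter is $\frac{\alpha^2}2(1/K_{dr}+1/\beta)$, so it can be computed from the mechanics alone. A bounded number of iterations per step gives convergence, along a subsequence, to a weak solution, and such solutions therefore exist for every coupling strength. The proof rests on mean pressures, which remove the need for a global pressure.

Uniqueness of weak solutions, error estimates in the degenerate case, and global contraction with fully implicit mobilities remain open.

\end{document}
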